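\documentclass[11pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage[algo2e,ruled]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\GS}{\mathrm{GS}}

\begin{document}
\title{A Short Proof for Coalitional Permutation Manipulations\\ in the Gale-Shapley Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the problem of a coalition of women who may reorder, but not shorten, their lists in the men-proposing Gale-Shapley algorithm. Shen, Deng and Tang proved that the coalition can find in polynomial time a manipulation whose outcome is Pareto-optimal among the stable matchings it can achieve, and that this manipulation can be chosen inconspicuous and in Nash equilibrium. We give a short proof of their theorem that makes no use of the rotation poset. Each candidate improvement is obtained by truncating one woman's list and running Gale-Shapley again. Because the candidate is itself a Gale-Shapley outcome, a single path in the suitor graph certifies that it can also be achieved without truncation. The resulting algorithm can reach every Pareto-optimal outcome. For a coalition of size $k$ it takes $O(k^2n^3)$ time, compared with the earlier bound of $O(n^6)$.
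\end{abstract}

\section{Introduction}

The algorithm of Gale and Shapley~\cite{GS62} is the standard way to compute a stable matching between men and women. Men propose in decreasing order of preference, and each woman holds the best offer she has seen so far. The result is the best stable matching for every man and the worst for every woman. No man gains by lying~\cite{DF81}, but a woman may, and no stable mechanism removes this incentive for both sides~\cite{Roth82}.

\subsection{Motivations}

Women who may declare men unacceptable can force their best stable matching~\cite{GS85a}. When lists must be complete they have less power, and their interests can conflict. Shen, Deng and Tang~\cite{SDT} studied this setting as a model of university leagues in Chinese college admissions. Their main theorem says that any coalition can efficiently compute a manipulation that is Pareto-optimal among those with a stable outcome.

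Their proof encodes stable matchings as closed sets of rotations~\cite{IL86} and tests whether a matching is achievable by reachability in a suitor graph. Most of the work goes into following the strongly connected components of this graph as rotations are eliminated one by one~\cite[Lemmas 2--4 and Theorem 4]{SDT}. We know of no later simplification. Our purpose is to show that this analysis can be avoided.

\subsection{Results}

We reprove the main theorem of~\cite{SDT} (Theorem~\ref{thm:main}), together with the accompanying statements: the algorithm can produce every Pareto-optimal outcome (Theorem~\ref{thm:all}), each manipulator promotes at most one man (Theorem~\ref{thm:inc}), and the output is a Nash equilibrium (Theorem~\ref{thm:nash}). The two sides may have different sizes, and the men's lists may be incomplete. We assume only three textbook facts about stable matchings. The hardness and many-to-one results of~\cite{SDT} are not revisited.

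The idea is as follows. A stable matching is achievable exactly when every woman has a path to a sink in its suitor graph. To improve the current matching, we let one manipulator $w$ truncate her list just above her partner, and we rerun Gale-Shapley. The new matching is the outcome of a profile in which only $w$ breaks the rules. It follows at once that every woman has a path to the sink or to $w$. So only one path is missing, and for a suitable $w$ it can be copied from any better achievable matching.

\subsection{Additional Related Works}

Several ingredients are borrowed. The suitor graph is due to Kobayashi and Matsui~\cite{KM09,KM10}, and its version for a coalition to~\cite{SDT}. From~\cite{SDT} we also take the plan of repeated improvement, the placement of the promoted man, and the idea of looking at the place where a path meets the agents whose partners change. Our truncation step is a form of the breakmarriage operation of McVitie and Wilson~\cite{MW71}. Lemma~\ref{lem:pointer} is the familiar cycle criterion for men-optimality; see~\cite{GI89}, and~\cite{EE08} for stable improvement cycles. We prove all of these in the form we need. What is new is their combination in the proof of Lemma~\ref{lem:step}.

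For a single manipulator, Teo, Sethuraman and Tan~\cite{TST01} compute an optimal permutation, and Vaish and Garg~\cite{VG17} study its stability and inconspicuousness. Gupta, Iwama and Miyazaki~\cite{GIM15} test a profile against unilateral deviations with stable outcomes. Hosseini, Lisowski and Pathak~\cite{HLP25} reach a Nash equilibrium by inconspicuous best responses. These works concern deviations by one woman at a time, whereas Pareto-optimality concerns joint deviations.

\section{Preliminaries}\label{sec:pre}

There are men $M$ and women $W$, with at most $n$ agents on each side. A \emph{profile} gives each agent a strictly ordered list of agents of the other side. Being single ranks below everyone on the list and above everyone else. The true profile is $P$, and $\succ_x$ is the true preference of agent $x$. Women's true lists are complete. The men's lists are the same in every profile we consider.

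A matching $\mu$ pairs men with women on their lists, and $\mu(x)=x$ means that $x$ is single. The \emph{$\mu$-suitors} of a woman $w$ are the men in
\[
\delta_\mu(w)=\{m\in M : w\succ_m\mu(m)\}.
\]
For a profile $Q$, the matching $\mu$ is \emph{$Q$-stable} if every matched woman has her partner on her list, and no woman $w$ prefers a $\mu$-suitor to $\mu(w)$ according to her list $Q(w)$. We write $\mu\le\nu$ if every man weakly prefers $\mu$ to $\nu$. Clearly
\begin{equation}\label{eq:mono}
\mu\le\nu\quad\Longrightarrow\quad \delta_\mu(w)\subseteq\delta_\nu(w)\ \text{ for all } w\in W.
\end{equation}
The following facts hold for every profile $Q$, with complete lists or not~\cite{GS62,GS85b,GI89}.
\begin{itemize}
\item[(F1)] The Gale-Shapley algorithm finds in $O(n^2)$ time a $Q$-stable matching $\GS(Q)$, and $\GS(Q)\le\nu$ for every $Q$-stable $\nu$.
\item[(F2)] All $Q$-stable matchings leave the same agents single.
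\item[(F3)] If $\mu\le\nu$ are $Q$-stable, every woman weakly prefers $\nu$ to $\mu$ according to $Q$.
\end{itemize}

Fix a nonempty set $L\subseteq W$ of \emph{manipulators}. A \emph{report} is a profile $Q$ obtained from $P$ by permuting the manipulators' lists, and its \emph{outcome} is $\GS(Q)$. Let $S$ be the set of $P$-stable matchings, and let $S_L\subseteq S$ consist of those that are outcomes of reports. We write $\nu\succeq_L\mu$ if $\nu(w)\succeq_w\mu(w)$ for all $w\in L$. If one of these preferences is strict, $\nu$ \emph{dominates} $\mu$.

\begin{definition}[$S_L$-Pareto-optimal matching]
A matching is $S_L$-Pareto-optimal if it lies in $S_L$ and no member of $S_L$ dominates it.
\end{definition}

\begin{definition}[Faithful report]
A report $Q$ with outcome $\mu\in S$ is faithful if, for each $w\in L$, the lists $Q(w)$ and $P(w)$ coincide from the top down to and including $\mu(w)$. If $w$ is single, they must coincide entirely.
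\end{definition}

A faithful report keeps exactly the stable matchings that the coalition likes at least as much as its outcome (compare~\cite[Lemma 5]{SDT}). The lemmas of this section are proved in Appendix~\ref{app:pre}.

\begin{lemma}\label{lem:faithful}
Let $Q$ be a faithful report with outcome $\mu$. A matching $\nu$ is $Q$-stable if and only if $\nu\in S$ and $\nu\succeq_L\mu$.
\end{lemma}

\subsection{Pointers}

Let $s$ be a new symbol, the \emph{sink}. For a man $m$, put $\bar\mu(m)=\mu(m)$ if he is matched in $\mu$, and $\bar\mu(m)=s$ otherwise.

\begin{definition}[Pointer]
Let $\mu$ be $Q$-stable. The $(Q,\mu)$-pointer of a woman $w$ goes to $\bar\mu(m)$, where $m$ is the highest $\mu$-suitor of $w$ on $Q(w)$. If none of her suitors is on that list, it goes to $s$.
\end{definition}

\begin{lemma}\label{lem:pointer}
Let $Q$ be any profile and let $\mu$ be $Q$-stable.
\begin{itemize}
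\item[(a)] Let $\kappa\le\mu$ be $Q$-stable, and let $D=\{w\in W:\kappa(w)\ne\mu(w)\}$. The $(Q,\mu)$-pointer of each woman in $D$ goes to a woman in $D$.
\item[(b)] We have $\mu=\GS(Q)$ if and only if following the $(Q,\mu)$-pointers leads every woman to $s$.
\end{itemize}
\end{lemma}

\subsection{Modified Suitor Graph}

A manipulator can choose which suitor determines her pointer, and the other women cannot. The next graph records these choices. It is essentially the graph of~\cite{SDT} with couples contracted and arcs reversed.

\begin{definition}[Modified suitor graph]
Let $\mu\in S$. All $\mu$-suitors of a manipulator are \emph{eligible}. For any other woman, only her true favorite among her $\mu$-suitors is eligible. The graph $G_\mu$ on $W\cup\{s\}$ has an arc $w\to\bar\mu(m)$ for each eligible suitor $m$ of $w$, and an arc $w\to s$ if $w$ has no suitor.
\end{definition}

\begin{lemma}\label{lem:test}
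A matching $\mu\in S$ lies in $S_L$ if and only if every woman has a path to $s$ in $G_\mu$. In $O(n^2)$ time we can test this and, if it holds, construct a faithful report $Q_\mu$ with outcome $\mu$ in which each manipulator moves at most one man up her true list.
\end{lemma}

\section{$S_L$-Pareto-optimal Strategy Profiles}\label{sec:pareto}

We prove the following two statements. They are Theorems 1 and 2 of~\cite{SDT}, with our algorithm in place of theirs.

\begin{theorem}\label{thm:main}
For every $P$ and $L$, Algorithm~\ref{alg} returns in $O(|L|^2n^3)$ time a report whose outcome is $S_L$-Pareto-optimal.
\end{theorem}

\begin{theorem}\label{thm:all}
The outcomes of the reports that Algorithm~\ref{alg} can return are exactly the $S_L$-Pareto-optimal matchings.
\end{theorem}

\subsection{Our Algorithm}

Let $Q$ be a faithful report with outcome $\mu$, and let $w$ be a manipulator who is matched in $\mu$. Define $Q^w$ from $Q$ by deleting $\mu(w)$ and all men after him from $w$'s list. This profile is never submitted. It serves only to generate a candidate matching.

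\begin{algorithm2e}[ht]
\caption{Improve by single truncations}\label{alg}
$Q\gets P$ and $\mu\gets\GS(P)$\;
\While{for some $w\in L$ matched in $\mu$, the matching $\lambda=\GS(Q^w)$ lies in $S_L$ and dominates $\mu$}{
  choose any such $w$, and set $\mu\gets\lambda$ and $Q\gets Q_\lambda$ (Lemma~\ref{lem:test})\;
}
\Return{$Q$}\;
\end{algorithm2e}

Both theorems rest on one lemma, which says that these few candidates suffice.

\begin{lemma}\label{lem:step}
Let $Q$ be a faithful report with outcome $\mu$, and let $\nu\in S_L$ satisfy $\nu\succeq_L\mu$ and $\nu\neq\mu$. Then there is a manipulator $w$, matched in $\mu$, such that $\lambda=\GS(Q^w)$ lies in $S_L$, dominates $\mu$, and satisfies $\nu\succeq_L\lambda$.
\end{lemma}

We take $w$ to be the last woman, on a path to $s$ in $G_\nu$, whose partners in $\mu$ and $\nu$ differ. The rest of that path survives in $G_\lambda$, and the pointers of $Q^w$ take care of every other woman. The full proof is in Appendix~\ref{app:step}.

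\subsubsection{Correctness of Algorithm~\ref{alg}}

The profile $P$ is a faithful report, and so is each $Q_\lambda$. Hence $Q$ is always a faithful report with outcome $\mu\in S_L$. If some $\nu\in S_L$ dominates $\mu$, the loop condition holds by Lemma~\ref{lem:step}. So $\mu$ is $S_L$-Pareto-optimal when the algorithm stops.

\subsubsection{Complexity of Algorithm~\ref{alg}}

Each iteration gives some manipulator a better partner and harms no manipulator, so there are at most $|L|n$ iterations. Evaluating the loop condition involves at most $|L|$ candidates. For each, we run Gale-Shapley, check stability and domination, and apply Lemma~\ref{lem:test}, all in $O(n^2)$ time. The total is $O(|L|^2n^3)$, which proves Theorem~\ref{thm:main}.\qed

\subsection{Algorithmic Characterization}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
One inclusion is Theorem~\ref{thm:main}. For the other, let $\nu$ be $S_L$-Pareto-optimal. Initially $\nu\succeq_L\mu$, by (F1) and (F3). As long as $\mu\ne\nu$, Lemma~\ref{lem:step} supplies an iteration that preserves $\nu\succeq_L\mu$. The number of iterations is bounded, so these choices lead to $\mu=\nu$. There the algorithm stops, since no member of $S_L$ dominates $\nu$.
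\end{proof}

\section{Inconspicuousness}

A report is \emph{inconspicuous} if each manipulator obtains her list from her true one by moving at most one man up. No further work is needed to get this property.

\begin{theorem}\label{thm:inc}
Every matching in $S_L$ is the outcome of a faithful and inconspicuous report. Every report returned by Algorithm~\ref{alg} is faithful and inconspicuous.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:test} gives the report $Q_\mu$ for each $\mu\in S_L$. The algorithm returns either $P$ or one of these.
\end{proof}

\section{Incentive Properties}

A report is a \emph{Nash equilibrium} if no manipulator can get a truly better partner by changing only her own list to another complete list. The deviation need not have a stable outcome. The argument below follows~\cite[Lemma 7 and Theorem 6]{SDT}.

\begin{theorem}\label{thm:nash}
A faithful report with an $S_L$-Pareto-optimal outcome is a Nash equilibrium. In particular, so is every report returned by Algorithm~\ref{alg}.
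\end{theorem}

\begin{proof}
Let $Q$ be such a report, with outcome $\mu$, and suppose $w\in L$ can gain. Choose a deviation that gives her the best partner she can get. Call the resulting report $R$ and its outcome $\nu$, so that $\nu(w)\succ_w\mu(w)$.

Every $\nu$-suitor $m$ of $w$ proposes to her in the run on $R$. If she moved $m$ to the top of $R(w)$, the run would be unchanged until that proposal, and she would then keep him. By the choice of $R$, she therefore truly prefers $\nu(w)$ to all her $\nu$-suitors. The lists $Q(w)$ and $P(w)$ coincide down to $\mu(w)$, so she does so according to $Q(w)$ too. Everyone else has the same list in $Q$ and $R$, so $\nu$ is $Q$-stable. By Lemma~\ref{lem:faithful}, $\nu\in S$ and $\nu\succeq_L\mu$. Thus $\nu$ lies in $S_L$ and dominates $\mu$, a contradiction.
\end{proof}

\begin{corollary}
Every $S_L$-Pareto-optimal matching is the outcome of an inconspicuous Nash equilibrium.
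\end{corollary}

Theorem 6 of~\cite{SDT} is worded for all inconspicuous reports with Pareto-optimal outcomes. Its proof treats the reports constructed in that paper, which are faithful, and some such restriction is needed. Take $L=\{w_1,w_2\}$ and the true lists
\[
\begin{array}{ll@{\qquad\qquad}ll}
m_1: & w_1\ w_2\ w_3 & w_1: & m_2\ m_1\ m_3\\
m_2: & w_2\ w_1\ w_3 & w_2: & m_2\ m_1\ m_3\\
m_3: & w_1\ w_3\ w_2 & w_3: & m_3\ m_1\ m_2
\end{array}
\]
The only stable matching pairs each $m_i$ with $w_i$. It is still the outcome if $w_2$ moves $m_1$ to the top. But then $w_1$ obtains $m_2$ by submitting $m_2\ m_3\ m_1$.

\section{Conclusion}

A coalition can reach any of its Pareto-optimal stable outcomes by repeatedly truncating one list, running Gale-Shapley, and converting the result back to complete lists with one graph search. The men-optimality of each candidate supplies all but one of the paths needed for this conversion. For this reason the proof never has to follow how the suitor graph changes from one rotation to the next.

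\begin{thebibliography}{99}
\bibitem{DF81} L.~E. Dubins and D.~A. Freedman. Machiavelli and the Gale-Shapley algorithm. \emph{American Mathematical Monthly}, 88(7), 1981.
\bibitem{EE08} A.~Erdil and H.~Ergin. What's the matter with tie-breaking? Improving efficiency in school choice. \emph{American Economic Review}, 98(3), 2008.
\bibitem{GS62} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69(1), 1962.
\bibitem{GS85a} D.~Gale and M.~Sotomayor. Ms.\ Machiavelli and the stable matching problem. \emph{American Mathematical Monthly}, 92(4), 1985.
\bibitem{GS85b} D.~Gale and M.~Sotomayor. Some remarks on the stable matching problem. \emph{Discrete Applied Mathematics}, 11(3), 1985.
\bibitem{GIM15} S.~Gupta, K.~Iwama, and S.~Miyazaki. Stable Nash equilibria in the Gale-Shapley matching game. arXiv:1509.04344, 2015.
\bibitem{GI89} D.~Gusfield and R.~W. Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.
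\bibitem{HLP25} H.~Hosseini, G.~Lisowski, and S.~Pathak. Two-sided manipulation games in stable matching markets. arXiv:2506.00554, 2025.
\bibitem{IL86} R.~W. Irving and P.~Leather. The complexity of counting stable marriages. \emph{SIAM Journal on Computing}, 15(3), 1986.
\bibitem{KM09} H.~Kobayashi and T.~Matsui. Successful manipulation in stable marriage model with complete preference lists. \emph{IEICE Transactions on Information and Systems}, E92-D(2), 2009.
\bibitem{KM10} H.~Kobayashi and T.~Matsui. Cheating strategies for the Gale-Shapley algorithm with complete preference lists. \emph{Algorithmica}, 58(1), 2010.
\bibitem{MW71} D.~G. McVitie and L.~B. Wilson. The stable marriage problem. \emph{Communications of the ACM}, 14(7), 1971.
\bibitem{Roth82} A.~E. Roth. The economics of matching: stability and incentives. \emph{Mathematics of Operations Research}, 7(4), 1982.
\bibitem{SDT} W.~Shen, Y.~Deng, and P.~Tang. Coalitional permutation manipulations in the Gale-Shapley algorithm. \emph{Artificial Intelligence}, 2021. Statement numbers refer to arXiv:1502.07823.
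\bibitem{TST01} C.-P. Teo, J.~Sethuraman, and W.-P. Tan. Gale-Shapley stable marriage problem revisited: strategic issues and applications. \emph{Management Science}, 47(9), 2001.
\bibitem{VG17} R.~Vaish and D.~Garg. Manipulating Gale-Shapley algorithm: preserving stability and remaining inconspicuous. In \emph{Proceedings of IJCAI}, 2017.
\end{thebibliography}

\appendix
\section*{APPENDIX}

\section{Omitted Proofs in Section~\ref{sec:pre}}\label{app:pre}

\subsection{Proof of Lemma~\ref{lem:faithful}}

Under either condition, each manipulator $w$ ranks $\nu(w)$ at least as high as $\mu(w)$ on one of the lists $Q(w)$, $P(w)$. When $\nu$ is $Q$-stable, this follows from (F1) and (F3). The two lists coincide down to $\mu(w)$. So $\nu(w)\succeq_w\mu(w)$, and both lists put the same men above $\nu(w)$. All other agents have the same lists in $Q$ and $P$. Hence $\nu$ is $Q$-stable exactly when it is $P$-stable.\qed

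\subsection{Proof of Lemma~\ref{lem:pointer}}

(a) Let $w\in D$. By (F2), $\kappa(w)$ is a man. Since $\kappa\le\mu$, he is a $\mu$-suitor of $w$. So her highest $\mu$-suitor $m$ on $Q(w)$ exists and ranks at least as high as $\kappa(w)$. As $\kappa$ is $Q$-stable, $m$ is not a $\kappa$-suitor of $w$, and therefore $\kappa(m)\ne\mu(m)$. By (F2), $m$ is matched in $\mu$, and his partner $\mu(m)$ lies in $D$.

(b) Suppose the pointers lead every woman to $s$, and apply (a) with $\kappa=\GS(Q)$. The pointers never leave $D$, so $D$ is empty and $\mu=\GS(Q)$.

Otherwise the pointers contain a cycle. Give each woman on it the suitor who defines her pointer, and keep all other couples. This yields a matching $\kappa\le\mu$ with $\kappa\ne\mu$. By~\eqref{eq:mono}, no woman gains a suitor. Women off the cycle keep their partners, and each woman on it now has the best of her former suitors. So $\kappa$ is $Q$-stable, and $\mu\neq\GS(Q)$ by (F1).\qed

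\subsection{Proof of Lemma~\ref{lem:test}}

If $\mu=\GS(Q)$ for a report $Q$, each $(Q,\mu)$-pointer is an arc of $G_\mu$. Lemma~\ref{lem:pointer}(b) then gives the required paths.

Conversely, suppose the paths exist. Choose for each woman the first arc of a shortest path to $s$. If $w\in L$ has a suitor, her chosen arc comes from some suitor $m$. By stability she is matched, and all her suitors are below $\mu(w)$ on her true list. Move $m$ to the position immediately after $\mu(w)$. Doing this for every such $w$ defines $Q_\mu$. No list changes at or above the woman's partner, so $\mu$ is $Q_\mu$-stable. The $(Q_\mu,\mu)$-pointers are the chosen arcs, and these lead to $s$. Thus $\mu=\GS(Q_\mu)$ by Lemma~\ref{lem:pointer}(b), and $Q_\mu$ is faithful. Building $G_\mu$, searching it backwards from $s$ in breadth-first order, and editing the lists take $O(n^2)$ time.\qed

\section{Omitted Proofs in Section~\ref{sec:pareto}}\label{app:step}

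\subsection{Proof of Lemma~\ref{lem:step}}

\emph{Choice of $w$.} By Lemma~\ref{lem:faithful}, $\nu$ is $Q$-stable, so $\mu\le\nu$. Let $D\neq\emptyset$ be the set of women whose partners in $\mu$ and $\nu$ differ. By Lemma~\ref{lem:test}, $G_\nu$ has a path from a woman in $D$ to $s$. Let $w$ be its last vertex in $D$, and let $\pi$ be the part of the path from $w$ to $s$. The only arc leaving a non-manipulator is her $(P,\nu)$-pointer, and by Lemma~\ref{lem:pointer}(a) these pointers cannot leave $D$. Hence $w\in L$. By (F2) and (F3), $w$ is matched in $\mu$ and $\nu(w)\succ_w\mu(w)$.

\medskip\noindent
\emph{The matching $\lambda=\GS(Q^w)$ lies between $\mu$ and $\nu$.} In $Q^w$, the list of $w$ consists of the men she truly prefers to $\mu(w)$. A matching that gives her one of these men is $Q^w$-stable if and only if it is $Q$-stable. So $\nu$ is $Q^w$-stable. Then $\lambda\le\nu$ by (F1), and $w$ is matched in $\lambda$ by (F2). It follows that $\lambda(w)\succ_w\mu(w)$ and that $\lambda$ is $Q$-stable. Therefore
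\[
\mu\le\lambda\le\nu .
\]
By Lemma~\ref{lem:faithful}, $\lambda$ lies in $S$ and dominates $\mu$. By (F3), $\nu\succeq_L\lambda$.

\medskip\noindent
\emph{The path $\pi$ is also a path in $G_\lambda$.} Consider an arc $u\to v$ of $\pi$, and note that $v\notin D$. If $u$ has no $\nu$-suitor, then $v=s$, and $u$ has no $\lambda$-suitor by~\eqref{eq:mono}. Otherwise $v=\bar\nu(m)$ for an eligible $\nu$-suitor $m$ of $u$. Since $v\notin D$, we have $\mu(m)=\nu(m)$; for $v=s$ this is (F2). The displayed inequalities force $\lambda(m)=\nu(m)$. So $m\in\delta_\lambda(u)\subseteq\delta_\nu(u)$, and $m$ is still eligible in the smaller set. In both cases $u\to v$ is an arc of $G_\lambda$.

\medskip\noindent
\emph{Every woman reaches $s$ in $G_\lambda$.} Since $\lambda=\GS(Q^w)$, the $(Q^w,\lambda)$-pointers lead every woman to $s$, by Lemma~\ref{lem:pointer}(b). Each of these pointers, except possibly that of $w$, is an arc of $G_\lambda$. So every woman has a path in $G_\lambda$ to $s$ or to $w$, and from $w$ she can continue along $\pi$. By Lemma~\ref{lem:test}, $\lambda\in S_L$.\qed

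\end{document}
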